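\documentclass[10pt]{article}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[english]{babel}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Px}{\mathbf{P}_{\!x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ind}{\mathbb{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newenvironment{Aproof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A short proof of the first exit law\\
for stochastic differential equations driven by\\
small L\'evy noise with an $\alpha$-stable component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^\e$ solve $dX^\e_t=-U'(X^\e_t)\,dt+\e\,dL_t$, where $U$ has a single well and
$L$ is a Brownian motion plus a symmetric $\alpha$-stable process. Imkeller and
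Pavlyukevich proved that $X^\e$ leaves an interval around the bottom of the well at an
almost exponential time with mean of order $\e^{-\alpha}$. Their bounds have polynomially
small errors and hold for all times. We prove these bounds, for bounded intervals and
half-lines at once, by applying It\^o's formula to two explicit functions. Each is a
smoothed indicator of the interval, corrected by a small multiple of a bounded Lyapunov
function. The argument also improves the exponents and needs less smoothness of $U$.
\end{abstract}

\section*{Introduction}

Let $U$ be a potential on the real line with a single well at the origin. Solutions of
$\dot Y_t=-U'(Y_t)$ never leave an interval $I$ containing $0$ once they are in it.
A small random perturbation
$$
X^\e_t=x-\int_0^t U'(X^\e_s)\,ds+\e L_t \eqno(*)
$$
makes an exit possible, and one asks for the law of the exit time as $\e\to0$.

For Brownian noise the answer is classical \cite{Kramers,FW,Day}. The normalised exit time
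is asymptotically exponential, and the logarithm of its mean is of order $\e^{-2}$, with a
coefficient fixed by the height of the potential barrier. Heavy tails change this picture,
since a single jump can carry the particle out of $I$. Early results in this direction are
due to Godovanchuk \cite{God}. Motivated by Ditlevsen's analysis of ice-core data
\cite{Dit}, Imkeller and Pavlyukevich \cite{IP06} considered noise with an $\alpha$-stable
component. They obtained matching upper and lower exponential bounds for the tail of the
exit time, with a rate of order $\e^\alpha$ that depends on $I$ but not on $U$.

The proof in \cite{IP06} follows the trajectories. It separates the large jumps of $L$,
shows that $X^\e$ stays near the deterministic flow between them, and sums over the number
of large jumps before the exit. This scheme has been developed further for several wells
\cite{IP08}, multiplicative noise in higher dimensions \cite{Pav}, general attractors
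\cite{HP} and reaction--diffusion equations \cite{DHI}. For heavy-tailed difference
equations, Wang and Rhee \cite{WR} derive exit laws from sample-path large deviations and
asymptotic regeneration. On the analytic side, the non-local equations for mean exit times
and escape probabilities have been studied by numerical and perturbative methods
\cite{GDLS,QD}.

In this paper we return to the setting of \cite{IP06} and prove both of its main theorems
from one pair of inequalities for the generator of $(*)$. We do not split the noise,
compare trajectories, or restart the process. The only probabilistic tools are It\^o's
formula and optional stopping at a bounded time.

The ingredients are well known. Bounding a principal eigenvalue by pointwise inequalities
for a test function goes back to Barta \cite{Barta}. Adding a small corrector to a test
function is the idea of the perturbed test function method \cite{Kushner}, and test
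functions that are almost constant on the wells are central to the resolvent approach to
metastability \cite{LMS}. Bounded Lyapunov functions are a standard means of expressing
return from infinity; see \cite{LSW} for L\'evy-driven equations. Our contribution is the
explicit pair of functions in Proposition~\ref{p:h}, which to our knowledge has not been
used for this problem.

Section~\ref{s:heur} explains the idea and states the results. The two functions are
constructed in Section~\ref{s:test}, and the exit law is deduced in Section~\ref{s:law}.

\section*{Preliminaries and notation}

We work on a filtered probability space satisfying the usual conditions. The process $L$
in $(*)$ is a L\'evy process with
\[
\E e^{izL_1}=\exp\Big\{-\frac{dz^2}{2}
+\int_{\R\setminus\{0\}}\big(e^{izy}-1-izy\,\Ind\{|y|<1\}\big)\frac{dy}{|y|^{1+\alpha}}\Big\},
\qquad d\ge0,\quad 0<\alpha<2 .
\]
We assume that $U'$ is locally Lipschitz, that $xU'(x)>0$ for $x\neq0$, and that
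$U''(0)=M>0$. Then $(*)$ has a unique global solution. Indeed, $Z=X^\e-\e L$ solves the
ordinary differential equation $\dot Z=-U'(Z+\e L)$, and $|Z|$ cannot grow while it exceeds
$\e|L|$. The two cases of \cite{IP06} are the following.

\smallskip
\textbf{(B)} For $a,b>0$, let $\sigma(\e)=\inf\{t\ge0: X^\e_t\notin[-b,a]\}$.

\smallskip
\textbf{(U)} For $a>0$, let $\tau(\e)=\inf\{t\ge0: X^\e_t>a\}$. Here we also assume that
$U(x)=c_1|x|^{2+c_2}$ for all sufficiently negative $x$, with $c_1,c_2>0$.

\smallskip
We treat (U) as the case $b=\infty$. Thus $I$ denotes $[-b,a]$ or $(-\infty,a]$, and
$\sigma$ denotes $\sigma(\e)$ or $\tau(\e)$, respectively. With $\infty^{-\alpha}=0$, put
\begin{equation}\label{eq:lambda}
\theta=\frac1{a^\alpha}+\frac1{b^\alpha},\qquad
\lambda=\e^\alpha\int_{\R\setminus I}\frac{dy}{|y|^{1+\alpha}}=\e^\alpha\,\frac{\theta}{\alpha}.
\end{equation}
Constants may depend on $U,a,b,\alpha,d$ and on the exponent $\gamma$ chosen below, but
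never on $\e$, $x$ or time. We write $\|\cdot\|$ for the supremum norm on $\R$, and $C^2_b$
for the $C^2$ functions that are bounded together with their first two derivatives.

Since the L\'evy measure is symmetric, the generator of $X^\e$ acts on $g\in C^2_b$ by
\[
\A g=-U'g'+\N g,\qquad
\N g(x)=\frac{d\e^2}{2}g''(x)
+\e^\alpha\int_0^\infty\frac{g(x+y)+g(x-y)-2g(x)}{y^{1+\alpha}}\,dy .
\]
Let $r\ge\e$. Bound the numerator by $y^2\|g''\|$ for $y\le r$ and by $4\|g\|$ for $y>r$,
and note that $\e^2\le(\e/r)^\alpha r^2$. This gives
\begin{equation}\label{eq:noise}
\|\N g\|\le C_0\Big(\frac{\e}{r}\Big)^{\alpha}\big(\|g\|+r^2\|g''\|\big),
\qquad C_0=\frac d2+\frac1{2-\alpha}+\frac4\alpha .
\end{equation}

For $g\in C^2_b$ and $\mu>0$, It\^o's formula \cite[Section~4.4]{App} says that
\[
e^{\mu t}g(X^\e_t)-g(x)-\int_0^te^{\mu s}(\A+\mu)g(X^\e_s)\,ds
\]
is the sum of two stochastic integrals. One is the integral of $\e e^{\mu s}g'(X^\e_s)$
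against the Brownian part of $L$. The other is the integral of
$e^{\mu s}[g(X^\e_{s-}+\e y)-g(X^\e_{s-})]$ against the compensated jump measure of $L$.
On bounded time intervals the first integrand is bounded and the second is at most a
constant times $|y|\wedge1$, so both integrals are square-integrable martingales. Optional
stopping yields, for every $u\ge0$,
\begin{equation}\label{eq:dynkin}
\E_x\Big[e^{\mu(u\wedge\sigma)}g(X^\e_{u\wedge\sigma})\Big]
=g(x)+\E_x\int_0^{u\wedge\sigma}e^{\mu s}(\A+\mu)g(X^\e_s)\,ds .
\end{equation}

\section{Heuristics, main results and comparison\\ with the pathwise proof}\label{s:heur}

We begin with an informal explanation, which is not used in the proofs. Suppose that
$\A h=-\lambda h$ on $I$ for a function $h$ close to the indicator $\Ind_I$. Then
\eqref{eq:dynkin} suggests $\Px(\sigma>u)\approx e^{-\lambda u}$. By \eqref{eq:lambda}, the
indicator itself solves this equation at $x=0$. At other points there is an error, because
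the rate of jumps out of $I$ depends on the position. This error is of order
$\e^\alpha|x|$ near the origin, and after smoothing $\Ind_I$ it is uniformly small elsewhere.

For a one-sided bound we only need the error to have a definite sign, and the drift can
arrange this. If $V$ behaves like $x^2$ near the origin, then adding $\pm\eta V$ to the test
function contributes a drift term of order $\mp\eta x^2$. Since
\[
\e^\alpha|x|\le\eta x^2+\e^{2\alpha}/\eta ,
\]
this term absorbs the error up to a remainder $\e^{2\alpha}/\eta$. For
$\e^\alpha\ll\eta\ll1$, the remainder is negligible against $\lambda$ and the test function
has hardly changed.

To state the results, fix any $\gamma\in(0,1)$ and set
\begin{equation}\label{eq:delta}
\delta=\min\{\gamma,\ \alpha/2,\ \alpha(1-\gamma)\}.
\end{equation}

\begin{theorem}\label{th:B}
In case {\rm(B)} there are $\e_0,C>0$ such that, whenever $0<\e\le\e_0$,
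$x\in[-b+\e^\gamma,a-\e^\gamma]$ and $u\ge0$,
\[
(1-C\e^\delta)\exp\Big\{-u\e^\alpha\frac\theta\alpha(1+C\e^\delta)\Big\}
\le\Px(\sigma(\e)>u)\le
(1+C\e^\delta)\exp\Big\{-u\e^\alpha\frac\theta\alpha(1-C\e^\delta)\Big\}.
\]
Moreover, $\E_x\sigma(\e)=\dfrac{\alpha}{\theta\e^\alpha}\big(1+\mathcal O(\e^\delta)\big)$
uniformly over these $x$.
\end{theorem}

\begin{theorem}\label{th:U}
In case {\rm(U)} there are $\e_0,C>0$ such that, whenever $0<\e\le\e_0$,
$x\le a-\e^\gamma$ and $u\ge0$,
\[
(1-C\e^\delta)\exp\Big\{-\frac{u\e^\alpha}{\alpha a^\alpha}(1+C\e^\delta)\Big\}
\le\Px(\tau(\e)>u)\le
(1+C\e^\delta)\exp\Big\{-\frac{u\e^\alpha}{\alpha a^\alpha}(1-C\e^\delta)\Big\}.
\]
Moreover, $\E_x\tau(\e)=\dfrac{\alpha a^\alpha}{\e^\alpha}\big(1+\mathcal O(\e^\delta)\big)$
uniformly over these $x$.
\end{theorem}

The two main theorems of \cite{IP06} assert these conclusions for some $\gamma,\delta>0$.
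The proof there takes $\gamma=(2-\alpha)/5$ and $\delta<\min\{\gamma/2,\alpha/2\}$. For the
same $\gamma$, formula \eqref{eq:delta} gives $\delta=\min\{\gamma,\alpha/2\}$. The choice
$\gamma=1/2$ admits more starting points and gives $\delta=\min\{1,\alpha\}/2$. We also
dispense with the local $C^3$ regularity of $U$, which is needed in \cite{IP06} to expand
$X^\e$ around the deterministic trajectory.

The pathwise proof has to control separately the relaxation to the origin, two large jumps
in quick succession, landings near the boundary, and the return from $-\infty$. Here all of
these are covered by the pointwise inequality \eqref{eq:h3} below.

\section{Corrected indicator functions:\\ bounded and unbounded intervals}\label{s:test}

Throughout the section we use
\[
r=\e^\gamma,\qquad m=\tfrac14\min\{a,b,1\},\qquad w(x)=\min\{x^2,1\},
\]
and take $\e$ so small that $r\le m$. In particular, $\e\le r<1$. Let $I^\circ=(-b,a)$, and
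let $I^-=[-b+r,a-r]\cap\R$ be the set of starting points in the theorems. Our aim is the
following statement.

\begin{prop}\label{p:h}
There are $\e_0,C>0$ with $C\e_0^\delta\le1/2$ such that the following holds. For
$0<\e\le\e_0$ and $\mu_\pm=\lambda(1\mp C\e^\delta)$, there exist $h_+,h_-\in C^2_b$ with
\begin{align}
h_-\le\Ind_{I^\circ},\quad h_+&\ge\Ind_I &&\text{on }\R,\label{eq:h1}\\
|h_\pm-1|&\le C\e^\delta &&\text{on }I^-,\label{eq:h2}\\
\pm(\A+\mu_\pm)h_\pm&\le0 &&\text{on }I.\label{eq:h3}
\end{align}
\end{prop}

We first smooth the indicator from the inside and from the outside. Fix a non-decreasing
$\chi\in C^\infty(\R)$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
\[
f_-(x)=\chi\Big(\frac{a-x}{r}\Big)\chi\Big(\frac{b+x}{r}\Big),\qquad
f_+(x)=\chi\Big(1+\frac{a-x}{r}\Big)\chi\Big(1+\frac{b+x}{r}\Big),
\]
where the second factors are $1$ if $b=\infty$. Then
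\[
0\le f_-\le\Ind_{I^\circ}\le\Ind_I\le f_+\le1,\qquad \|f_\pm''\|\le r^{-2}\|\chi''\|.
\]
Both functions equal $1$ on $I^-\supseteq[-3m,3m]$, and they differ from $\Ind_I$ only
within distance $r$ of a finite endpoint of $I$.

The Proposition follows from two Lemmas. The first bounds the error made by $f_\pm$, and the
second provides the corrector.

\begin{lemma}\label{l:f}
There is $C_1>0$ such that $\pm(\A+\lambda)f_\pm\le C_1\e^\delta(\lambda+w)$ on $I$.
\end{lemma}

\begin{lemma}\label{l:V}
There are $C_2>0$ and a non-negative $V\in C^2_b$, independent of $\e$, such that
$(\A+2\lambda)V\le C_2\lambda-w$ on $I$.
\end{lemma}

\begin{Aproof}{Proposition~\ref{p:h}}
Put $K=C_1+1$, $C=C_1+K(C_2+\|V\|)$ and
\[
h_\pm=f_\pm\pm K\e^\delta V .
\]
Properties \eqref{eq:h1} and \eqref{eq:h2} are immediate. Choose $\e_0$ so that $r\le m$,
$C\e^\delta\le1/2$ and $C\lambda\le m^2$ for $\e\le\e_0$. Since $\mu_\pm\le2\lambda$ and
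$V\ge0$, the two Lemmas give, on $I$,
\begin{align*}
\pm(\A+\mu_\pm)h_\pm
&=\pm(\A+\lambda)f_\pm-C\e^\delta\lambda f_\pm+K\e^\delta(\A+\mu_\pm)V\\
&\le\e^\delta\big[C_1(\lambda+w)-C\lambda f_\pm+K(C_2\lambda-w)\big]\\
&\le\e^\delta\big[C\lambda(1-f_\pm)-w\big].
\end{align*}
If $|x|\le m$, then $f_\pm(x)=1$. If $|x|>m$, then $w(x)\ge m^2\ge C\lambda$. In either case
the last bracket is non-positive, which proves \eqref{eq:h3}.
\end{Aproof}

\begin{Aproof}{Lemma~\ref{l:f}}
The drift term has the right sign: $f_+'=0$ on $I$, and $-U'f_-'\ge0$ because $f_-$ is
non-decreasing to the left of $0$ and non-increasing to the right. It therefore suffices to
bound $|(\N+\lambda)f_\pm(x)|$ by a constant times $\e^\delta(\lambda+w(x))$.

\smallskip\noindent
\textbf{Step 1.} Let $|x|>m$. By \eqref{eq:noise} and \eqref{eq:delta},
\[
|(\N+\lambda)f_\pm(x)|\le C_0(1+\|\chi''\|)\,\e^{\alpha(1-\gamma)}+\lambda=\mathcal O(\e^\delta).
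\]
This is enough, since $w(x)\ge m^2$.

\smallskip\noindent
\textbf{Step 2.} Let $|x|\le m$. Then $f_\pm=1$ in a neighbourhood of $x$, so by
\eqref{eq:lambda}
\[
(\N+\lambda)f_\pm(x)=\e^\alpha\int_\R\frac{f_\pm(x+y)-\Ind_I(y)}{|y|^{1+\alpha}}\,dy .
\]
The numerator has modulus at most $1$. It vanishes unless $y$ lies within distance
$r+|x|\le2m$ of a finite endpoint of $I$. Such $y$ satisfy $|y|\ge2m$ and form a set of
measure at most $4(r+|x|)$. Hence
\[
|(\N+\lambda)f_\pm(x)|\le4(2m)^{-1-\alpha}\big(\e^\alpha r+\e^\alpha|x|\big).
\]
Finally, $\e^\alpha r\le\e^\delta\e^\alpha$ and
\begin{equation}\label{eq:young}
\e^\alpha|x|\le\e^{\alpha/2}(\e^\alpha+x^2)\le\e^\delta\big(\e^\alpha+w(x)\big).
\end{equation}
As $\e^\alpha=\alpha\lambda/\theta$, the Lemma follows.
\end{Aproof}

\begin{Aproof}{Lemma~\ref{l:V}}
Let $p=1$ in case (B) and $p=c_2$ in case (U), and set $V_0(x)=1-(1+x^2)^{-p/2}$. This
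function is non-negative and belongs to $C^2_b$. The ratio
\[
\frac{U'(x)V_0'(x)}{w(x)}=\frac{p\,xU'(x)}{w(x)\,(1+x^2)^{1+p/2}}
\]
is continuous and positive on $I\setminus\{0\}$. It tends to $pM$ as $x\to0$, and in case
(U) it tends to $p(2+p)c_1$ as $x\to-\infty$. Its infimum $\kappa$ over $I\setminus\{0\}$ is
therefore positive, and $V=V_0/\kappa$ satisfies $-U'V'\le-w$ on $I$. Applying
\eqref{eq:noise} with $1$ in place of $r$, we get
\[
(\N+2\lambda)V\le C_0\e^\alpha\big(\|V\|+\|V''\|\big)+2\lambda\|V\| ,
\]
and the right-hand side is a constant multiple of $\lambda$.
\end{Aproof}

\section{The laws of $\sigma(\e)$ and $\tau(\e)$}\label{s:law}

Take $\e_0$, $C$, $\mu_\pm$ and $h_\pm$ from Proposition~\ref{p:h}, and let $0<\e\le\e_0$,
$x\in I^-$ and $u\ge0$. We have $X^\e_s\in I$ for $s<\sigma$. By right-continuity,
$X^\e_\sigma\notin I^\circ$ on $\{\sigma<\infty\}$.

\subsection{Upper estimate}

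By \eqref{eq:h1}, $h_+(X^\e_u)\ge1$ on $\{\sigma>u\}$ and $h_+(X^\e_\sigma)\ge0$ on
$\{\sigma\le u\}$. By \eqref{eq:h3}, the integrand in \eqref{eq:dynkin} is non-positive for
$g=h_+$ and $\mu=\mu_+$. Together with \eqref{eq:h2} this gives
\begin{equation}\label{eq:upper}
e^{\mu_+u}\,\Px(\sigma>u)
\le\E_x\Big[e^{\mu_+(u\wedge\sigma)}h_+(X^\e_{u\wedge\sigma})\Big]
\le h_+(x)\le1+C\e^\delta .
\end{equation}

\subsection{Lower estimate}

By \eqref{eq:h1}, $h_-(X^\e_u)\le1$ on $\{\sigma>u\}$ and $h_-(X^\e_\sigma)\le0$ on
$\{\sigma\le u\}$. For $g=h_-$ and $\mu=\mu_-$ the integrand in \eqref{eq:dynkin} is
non-negative, so
\begin{equation}\label{eq:lower}
e^{\mu_-u}\,\Px(\sigma>u)
\ge\E_x\Big[e^{\mu_-(u\wedge\sigma)}h_-(X^\e_{u\wedge\sigma})\Big]
\ge h_-(x)\ge1-C\e^\delta .
\end{equation}

\begin{Aproof}{Theorems~\ref{th:B} and \ref{th:U}}
Since $\mu_\pm=\e^\alpha\frac\theta\alpha(1\mp C\e^\delta)$, with $\theta=a^{-\alpha}$ in
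case (U), inequalities \eqref{eq:upper} and \eqref{eq:lower} are the asserted tail bounds.
Integrating the tail bounds over $u\ge0$ gives
\[
\frac{1-C\e^\delta}{1+C\e^\delta}\le\lambda\,\E_x\sigma\le\frac{1+C\e^\delta}{1-C\e^\delta},
\]
which is the assertion about the mean.
\end{Aproof}

\begin{rem}
{\rm
The assumptions on $U$ can be relaxed without changing the argument. In case (U), the proof
of Lemma~\ref{l:V} only needs $\liminf_{x\to-\infty}|U'(x)|\,|x|^{-1-c_2}>0$. The minimum
may also be degenerate. Suppose that $|U'(x)|\ge c|x|^k$ near $0$ for some $c>0$ and $k\ge1$.
Take $w(x)=\min\{|x|^{k+1},1\}$, write $m^{k+1}$ for $m^2$, and use
$\e^\alpha|x|\le\e^{\alpha/(k+1)}(\e^\alpha+|x|^{k+1})$ in \eqref{eq:young}. Both theorems
then hold with $\delta=\min\{\gamma,\alpha/(k+1),\alpha(1-\gamma)\}$.
}
\end{rem}

\end{document}
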